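# Wang–Landau and metadynamics converge in polynomial time whenever the ideal bias mixes rapidly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive biasing algorithms learn a free energy along a single trajectory by penalizing the regions already visited. We prove that they do so in polynomial time, starting from zero bias, as soon as the dynamics biased by the *exact* free energy has polynomial relaxation time. The intermediate dynamics may mix exponentially slowly. The result covers the Wang–Landau algorithm, accelerated self-healing umbrella sampling, and metadynamics with narrow Gaussian hills, without the adiabatic hypothesis. We identify the convergence time to first order. We also show that plain self-healing umbrella sampling gives a square-root speed-up for exploration, but needs exponential time to converge.

## 1. Introduction

The Wang–Landau algorithm, metadynamics and self-healing umbrella sampling (SHUS) rest on one premise: if biasing by the free energy would remove metastability, then learning that bias on the fly also removes it. The difficulty is that the free energy must be estimated from a process that remains metastable until the estimate is good.

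### Previous results

* **Asymptotic convergence.** Fort, Jourdain, Kuhn, Lelièvre and Stoltz [2] proved almost sure convergence and a central limit theorem for Wang–Landau. Convergence was extended to SHUS and its accelerated form SHUS$^\alpha$ in [1], and to partial biasing in [4]. Benaïm and Bréhier [5] treated a related scheme for diffusions. These results do not bound the transient phase.
* **Efficiency in special models.** For steps $n^{-\alpha}$ and inverse temperature $\beta$, exit times of order $\beta^{1/(1-\alpha)}$ were proved for a three-state chain in [3]. They were observed numerically in a two-dimensional model in [1, 3].
* **The adiabatic case.** Suppose the collective variable is itself Markov. Exponential ergodicity of metadynamics is then known for finitely many Fourier modes (Benaïm and Gauthier [6]) and for a walk on a segment (Jourdain, Lelièvre and Zitt [7]). Without this hypothesis, a fixed deposition rate leaves a systematic error [7].
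* **Deterministic limits.** Dama, Parrinello and Voth [8] and Badanin and Rogacheva [9] study Gaussian hills assuming instantaneous equilibration. The latter prove convergence on the circle and divergence on an interval. Rates are known for other adaptive schemes in the limit of infinitely many replicas [10, 11].

To my knowledge, no polynomial bound was known for a single trajectory of any of these algorithms on a general landscape. Theorems 1 and 4 provide such bounds.

### The idea

Let $h$ be the current bias plus the free energy, so that the goal is to make $h$ constant. The Dirichlet form of the current dynamics is at least $e^{-\max h}$ times that of the ideal dynamics. This gives no useful spectral gap. It does show that a process with small dissipation cannot over-visit the regions where $h$ is largest. Dissipation is small because it is paid for by the work of raising the bias. So the top of $h$ stays nearly in place while the mean of $h$ rises to meet it.

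## 2. Results

Write $\langle\cdot\rangle$ for the uniform average over $\{1,\dots,d\}$ or over the torus $\mathbb T^m=(\mathbb R/\mathbb Z)^m$. Set
$$\operatorname{osc}h=\max h-\min h,\qquad \Phi(h)=\log\langle e^h\rangle-\langle h\rangle\ge0 .$$
Since $\log\langle e^h\rangle$ is increasing in $h$,
$$\operatorname{osc}h'\ \ge\ \Phi(h')\ \ge\ \Phi(h)-\langle h'-h\rangle\qquad\text{whenever }h'\ge h. \tag{1}$$

### 2.1 Wang–Landau and SHUS

Let $\pi$ be a probability on a standard Borel space, partitioned into $d\ge2$ strata of masses $\theta_i>0$. Let $I(x)$ be the stratum of $x$. The free energy barrier is $\Delta=\log(\theta_{\max}/\theta_{\min})$.

Fix a proposal kernel $q$. For $b\in\mathbb R^d$, let $P_b$ be the Metropolis–Hastings kernel with target proportional to $e^{-b_{I(x)}}\pi(dx)$. The ideal bias $b=\log\theta$ gives a kernel $P_*$ whose target $\pi_*$ puts mass $1/d$ on every stratum.

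The algorithm starts from $b_0=0$ and iterates
$$X_k\sim P_{b_{k-1}}(X_{k-1},\cdot),\qquad b_k=b_{k-1}+\gamma_k\,e_{I(X_k)},\qquad \gamma_k=\gamma_k(b_{k-1}),$$
where $(e_i)$ is the standard basis. Put $\Gamma_k=\gamma_1+\dots+\gamma_k$ and $h_k=b_k-\log\theta$. If $\operatorname{osc}h_k\le\varepsilon$, the normalized vector $e^{b_k}$ estimates every $\theta_i$ within a factor $e^{\varepsilon}$.

We assume the following.

* **(A1)** Each $P_b$ is a nonnegative operator on $L^2$ of its target.
* **(A2)** $P_*$ has spectral gap at least $1/\tau$, with $\tau\ge1$.
* **(A3)** The law of $X_0$ has a density with respect to $\pi_*$, with squared $L^2(\pi_*)$ norm $\chi<\infty$.
* **(A4)** The functions $\gamma_k:[0,\infty)^d\to(0,1]$ are $C^1$, each $\log\gamma_k$ is $L$-Lipschitz for the sup norm, and $L\gamma_k\le3/4$. The steps are nonincreasing along every trajectory.

Only (A2) concerns mixing, and only $\log\chi$ enters the bounds. Assumption (A1) holds for every lazy proposal. It also holds for Gaussian random-walk proposals, since both $q(x-y)$ and $\min(p(x),p(y))$ are positive semidefinite kernels for any density $p$.

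With $S(b)=\langle e^b\rangle$, assumption (A4) covers three algorithms from [1]:

| Algorithm | Step | $L$ |
|---|---|---|
| Wang–Landau | deterministic, nonincreasing, at most $1$ | $0$ |
| SHUS | $\log(1+c/S)$, with $c\le1$ | $1$ |
| SHUS$^\alpha$, $\frac12<\alpha<1$ | $\log\big(1+c\,(\log(1+S))^{-p}\big)$, with $p=\frac{\alpha}{1-\alpha}$ and $p\gamma_1\le\frac34$ | $p$ |

Fix $n\ge2$, $\eta\in(0,\frac12]$ and a deterministic bound $\Gamma\ge\Gamma_n$. With $C_L$ a sufficiently large constant depending only on $L$, define
$$H=C_L\big[(1+Ld)\Gamma+\Delta+\log\chi+d\log(n/\eta)\big]. \tag{2}$$

**Theorem 1.** Assume (A1)–(A4) and let $\vartheta\in(0,1)$. With probability at least $1-\eta$, for all $0\le j<k\le n$,
$$\Phi(h_k)\le\log\Big(1+\exp\Big[\Phi(h_j)-(1-\vartheta)\frac{\Gamma_k-\Gamma_j}{d}\Big]\Big)+\frac{9\,\tau d H\,\gamma_{j+1}}{\vartheta}.$$

By (1), $\Phi$ cannot decrease by more than $(\Gamma_k-\Gamma_j)/d$. For small steps the algorithm therefore proceeds at essentially the largest possible speed.

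**Corollary 2.** Let $\varepsilon\in(0,1]$ and $\Lambda=\Delta+\log\chi+\log\frac{\tau d}{\varepsilon\eta}$.

**(a)** Wang–Landau with a suitable constant step satisfies $\operatorname{osc}h_n\le\varepsilon$, with probability at least $1-\eta$, after
$$n=O\big(\tau d^4\Lambda^2/\varepsilon^2\big)\ \text{steps}.$$

In (b) and (c), fix $\alpha\in(\frac12,1)$ and an admissible $c>0$. Run either SHUS$^\alpha$ or Wang–Landau with $\gamma_k=\log(1+ck^{-\alpha})$.

**(b)** There is a polynomial $\mathsf p$, depending only on $\alpha$ and $c$, such that $\mathbb P(\operatorname{osc}h_n\le\varepsilon)\ge1-\eta$ for every $n\ge\mathsf p(\tau,d,\Lambda,1/\varepsilon)$.

**(c)** Fix $d$ and $\varepsilon$. Consider a family of targets indexed by $\beta\to\infty$ such that, for some $v>0$,
$$\mathcal V:=\sum_i\log\frac{\theta_i}{\theta_{\min}}\sim v\beta,\qquad \log\chi=O(\beta),\qquad \tau=o\big(\beta^{(2\alpha-1)/(1-\alpha)}\big).$$
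Let $T$ be the first $k$ with $\operatorname{osc}h_k\le\varepsilon$. Then $\Gamma_T/\mathcal V\to1$ in probability. Hence $T$ is of order $\beta^{1/(1-\alpha)}$ for SHUS$^\alpha$, and for Wang–Landau
$$T\sim\Big(\frac{(1-\alpha)\,v\beta}{c}\Big)^{1/(1-\alpha)}\quad\text{in probability.}$$

Every polynomial $\tau$ is allowed in (c) once $\alpha$ is close enough to $1$. The quantity $\mathcal V$ is the "computational sand" needed to fill the landscape [7]. Part (c) says that asymptotically none of it is wasted.

*Example.* The Jerrum–Sinclair–Vigoda chain for the permanent [18] is a lazy Metropolis chain whose strata are hole patterns. Its ideal version has polynomial relaxation time. For an $n\times n$ zero-one matrix, with activity $1/n!$ on non-edges, $\Delta$ and $\log\chi$ are polynomial in $n$. By (a), plain Wang–Landau learns the hole weights in polynomial time with no cooling schedule. The resulting bound is much larger than those of the best specialized algorithms [19].

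Plain SHUS behaves differently.

**Theorem 3.** Run SHUS under (A1)–(A3).

**(a)** If $\operatorname{osc}h_n\le1$, then $n\ge e^{\Delta-1}/d-1$.

**(b)** One may take $\Gamma=d\log(1+n)$ in (2). For a universal constant $C$, any given set $\mathsf A$ is visited by time $n$ with probability at least $1-\eta$, provided
$$n\ \ge\ \frac{C\,\tau d H\log(1+n)}{c\,\pi_*(\mathsf A)}\;\theta_{\min}^{-1/2}.$$
The exponent $1/2$ cannot be improved.

### 2.2 Metadynamics

Let $\pi\propto e^{-U}$ on $\mathbb T^D$, with $U$ smooth. Let $\xi:\mathbb T^D\to\mathbb T^m$ be a smooth submersion, the collective variable. The free energy $F$ is defined by letting $e^{-F}$ be the density of $\xi$ under $\pi$. Under the probability $\pi_*=e^{F\circ\xi}\pi$, the variable $\xi$ is uniform. Let $\tau$ satisfy
$$\operatorname{Var}_{\pi_*}(g)\le\tau\int|\nabla g|^2\,d\pi_*\qquad\text{for all smooth }g. \tag{3}$$

Choose smooth vector fields $Y_1,\dots,Y_m$ with $Y_i\xi_j=\delta_{ij}$. Let $f_i=Y_iU-\operatorname{div}Y_i$ be the local mean force, as in [10]. Put $r=\lfloor m/2\rfloor+3$. Let $A\ge2$ be an upper bound for
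$$D,\quad|\nabla U|,\quad|\nabla\xi|,\quad|Y_i|,\quad|Y_{j_1}\cdots Y_{j_l}f_i|\quad(0\le l<r).$$
If $U=\beta U_0$ and everything else is fixed, one can take $A=O(\beta)$.

Let $K$ be the periodized Gaussian density on $\mathbb T^m$ with covariance $\sigma^2\mathrm{Id}$. Metadynamics is the process
$$dX_t=-\nabla(U+V_t\circ\xi)(X_t)\,dt+\sqrt2\,dB_t,\qquad \partial_tV_t(z)=\gamma\,e^{-aV_t(Z_t)}K(z-Z_t),$$
with $Z_t=\xi(X_t)$ and $V_0=0$. The case $a=0$ is standard metadynamics, and $a>0$ is the well-tempered version. Up to a constant, the estimator of $F$ is $-(1+a)V_t$. Put $s_t=(1+a)\langle V_t\rangle$.

**Theorem 4.** For each $m$ there is a constant $\kappa$ with the following property. Let
$$N\ge\max(A,\tau),\qquad 0<\sigma\le N^{-\kappa},\qquad 0<\gamma\le\sigma^{\kappa},\qquad a\in[0,1],$$
and let $X_0$ be arbitrary. With probability at least $1-1/N$, for all $t\le N/\gamma$, we have $\max_i\|\partial_iV_t\|_\infty\le A+2$ and
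$$s_t\ge\Phi(F)+\kappa\log N\quad\Longrightarrow\quad\operatorname{osc}\big((1+a)V_t+F\big)\le1/N .$$

The threshold is sharp up to the logarithmic term, because (1) shows that the oscillation is always at least $\Phi(F)-s_t$.

We have $|\partial_iF|\le A$, since $\partial_iF=\mathbb E_\pi[f_i\mid\xi]$, and so $\Phi(F)\le mA$. For $a=0$ we have $s_t=\gamma t$, so the threshold is reached within the horizon if $N\ge C_mA$. Taking $\sigma=N^{-\kappa}$ and $\gamma=\sigma^\kappa$, **standard metadynamics recovers the free energy uniformly in time polynomial in $A$, $\tau$ and the inverse accuracy.**

For $a>0$, the gradient bound gives $\dot s_t\ge\gamma e^{-a(s_t+mA)}$. The same conclusion therefore holds for well-tempered metadynamics when $a\le1/(2\kappa A)$ and $N\ge C_mA^2$.

*Scope.* Theorem 4 concerns overdamped dynamics, a periodic collective variable of fixed dimension, polynomially narrow hills and a finite horizon. I have not optimized $\kappa$, nor the powers of $d$ and $\Lambda$ in Corollary 2.

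## 3. Three elementary lemmas

**Lemma 5.** Let $\pi_*$ be a probability, and let $I$ be the index of a partition into $d$ sets of mass $1/d$. For $h\in\mathbb R^d$ and $g\in L^2(\pi_*)$,
$$\int g^2\,d\pi_*\le e^{\langle h\rangle}\int g^2e^{-h_I}\,d\pi_*+d\operatorname{Var}_{\pi_*}(g).$$

*Proof.* Kober's inequality [12] states that for $x_1,\dots,x_d\ge0$,
$$\langle x\rangle-\Big(\prod_i x_i\Big)^{1/d}\le\frac1d\sum_{i<j}\big(\sqrt{x_i}-\sqrt{x_j}\big)^2=d\big(\langle x\rangle-\langle\sqrt x\rangle^2\big).$$
Take $x_i=\mathbb E_{\pi_*}[g^2\mid I=i]$. Then $\langle x\rangle=\int g^2d\pi_*$ and $\langle\sqrt x\rangle\ge|\int g\,d\pi_*|$, so the right side is at most $d\operatorname{Var}_{\pi_*}(g)$. By the arithmetic–geometric mean inequality, $(\prod_i x_i)^{1/d}\le e^{\langle h\rangle}\langle xe^{-h}\rangle$. ∎

**Lemma 6.** Let $w=e^h/\langle e^h\rangle$. The variance of $\sqrt w$ under the uniform measure is at most $1-e^{-\Phi(h)}$. For $h\in\mathbb R^d$ it follows that
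$$\big(\max\sqrt w-\min\sqrt w\big)^2\le2d\big(1-e^{-\Phi(h)}\big). \tag{4}$$
In particular, if $\varepsilon\le1$ and $\Phi(h)\le\varepsilon^2/(32d)$, then $\operatorname{osc}h\le\varepsilon$.

*Proof.* We have $\langle w\rangle=1$, and Jensen's inequality gives $\langle\sqrt w\rangle^2\ge e^{\langle\log w\rangle}=e^{-\Phi(h)}$. Keeping only the two extreme terms in the variance gives (4). Since $\max w\ge1$, the last hypothesis gives $1-e^{-\operatorname{osc}h/2}\le\varepsilon/4$, hence $\operatorname{osc}h\le\varepsilon$. ∎

**Lemma 7.** Let $y_k\ge0$, and let $s_k$ have increments in $[0,E']$. Suppose that for all $j<k$,
$$y_k-y_j\le E-\sum_{j<l\le k}(s_l-s_{l-1})(1-e^{-y_{l-1}}),$$
where $E\ge0$. Then $y_k\le\log(1+e^{y_0-(s_k-s_0)})+E+E'$.

*Proof.* The function $\bar y(s)=\log(1+e^{y_0-(s-s_0)})$ solves $\bar y'=-(1-e^{-\bar y})$, and $\bar y(s_0)\ge y_0$. Let $j\le k$ be the last index with $y_j\le\bar y(s_j)$. We may assume $j<k$. For $l\ge j+2$, the $l$-th summand is at least $\bar y(s_{l-1})-\bar y(s_l)$. Hence
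$$y_k\le\bar y(s_j)-\bar y(s_{j+1})+\bar y(s_k)+E\le \bar y(s_k)+E+E'.\qquad∎$$

## 4. Work bounds dissipation

In Sections 4 and 5, write $h=b-\log\theta$ and $m_b=e^{-h_I}\pi_*$. The kernel $P_b$ is reversible for the unnormalized measure $m_b$. Its Dirichlet form is
$$\mathcal E_b(g)=\tfrac12\iint(g(x)-g(y))^2\;\big[m_b(dx)q(x,dy)\wedge m_b(dy)q(y,dx)\big].$$
Since $m_b\ge e^{-\max h}\pi_*$, assumption (A2) gives
$$\operatorname{Var}_{\pi_*}(g)\le\tau\,e^{\max h}\,\mathcal E_b(g). \tag{5}$$

The next proposition replaces the uniform ergodicity used in [1, 2]. It applies the $L^2$ Feynman–Kac method (see [13]) to the pair $(X_k,b_k)$. The accounting of work is in the spirit of Jarzynski [14].

**Proposition 8.** Let $\varphi_k(b,x)\ge0$ be measurable functions such that, for all $k,b,b',x$ and all $g\in L^2(m_b)$,

1. $\int\varphi_k(b,\cdot)\,g^2\,dm_b\le\int g^2\,dm_b+\mathcal E_b(g)$;
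2. $\varphi_k(b,x)\le e^{2|b-b'|_\infty}\varphi_k(b',x)$.

Then
$$\mathbb P\Big(\prod_{k=1}^n\varphi_k(b_{k-1},X_k)>e^H\Big)\le\eta/n^2 .$$

*Proof.* Put $\eta'=\eta/n^2$, $\delta'=\eta'/(4n(1+L))$ and $\delta=\delta'e^{-2L\Gamma}$. Let $(\tilde X_k,\tilde b_k)$ be the same algorithm started from $X_0$ and an independent $\tilde b_0$ uniform on $[0,\delta]^d$. Denote its steps by $\tilde\gamma_k$.

*Step 1: an $L^2$ estimate for the perturbed run.* Set
$$\Pi_k=\prod_{l\le k}\varphi_l(\tilde b_{l-1},\tilde X_l)\,e^{-(1+2L)\tilde\gamma_l}.$$
We show by induction that the measure $\mathbb E[\sqrt{\Pi_k}\,;(\tilde X_k,\tilde b_k)\in\cdot\,]$ has a density $p_k$ with respect to $m_b(dx)\,db$, and that $\mathcal N_k=\iint p_k^2\,dm_b\,db$ is nonincreasing. Initially, $\mathcal N_0\le e\chi\delta^{-d}/\theta_{\min}$.

By reversibility, the Markov move replaces $p_{k-1}(b,\cdot)$ by $g_b=P_b\,p_{k-1}(b,\cdot)$. The new factor in $\sqrt{\Pi_k}$ multiplies this by $\sqrt{\varphi_k}\,e^{-(1/2+L)\gamma}$, where $\gamma=\gamma_k(b)$.

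On stratum $i$, the bias then moves to $b'=b+\gamma_k(b)e_i$. By (A4) this map is injective, with Jacobian
$$J=1+\partial_i\gamma_k\ge1-L\gamma\ge e^{-2L\gamma}.$$
Moreover $m_{b'}=e^{-\gamma}m_b$ on that stratum. So $p_k$ vanishes off the image of the map, and on the image
$$p_k(b',x)=\sqrt{\varphi_k(b,x)}\;e^{(1/2-L)\gamma}\,g_b(x)/J .$$
Consequently
$$p_k(b',x)^2\,m_{b'}(dx)\,db'=\varphi_k\,g_b^2\,\frac{e^{-2L\gamma}}{J}\,m_b(dx)\,db\ \le\ \varphi_k\,g_b^2\,m_b(dx)\,db .$$
By hypothesis 1,
$$\int\varphi_kg_b^2\,dm_b\le\int p_{k-1}\,P_b^2(2-P_b)\,p_{k-1}\,dm_b\le\int p_{k-1}^2\,dm_b .$$
The last step uses (A1) and $x^2(2-x)\le1$ on $[0,1]$. Thus $\mathcal N_k\le\mathcal N_{k-1}$.

Now $\tilde b_n\in[0,n+1]^d$, and on this cube $m_b$ has mass at most $\theta_{\max}$. By Cauchy–Schwarz,
$$\big(\mathbb E\sqrt{\Pi_n}\big)^2\le\chi\,e^{\Delta+1}\big((n+1)/\delta\big)^d .$$
By Markov's inequality, with probability at least $1-\eta'/2$,
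$$\Pi_n\le4(\eta')^{-2}\chi\,e^{\Delta+1}\big((n+1)/\delta\big)^d. \tag{6}$$

*Step 2: removing the perturbation.* Couple the two runs using the same proposals and the same uniform variables. Let $u_k=|\tilde b_k-b_k|_\infty$. As long as the positions agree, induction and (A4) give
$$|\tilde\gamma_k-\gamma_k|\le2Lu_{k-1}\gamma_k,\qquad u_k\le(1+2L\gamma_k)u_{k-1}\le\delta e^{2L\Gamma_k}\le\delta' .$$
The acceptance probabilities then differ by at most $2\delta'$ at each step. So the positions agree up to time $n$, except with probability at most $2n\delta'\le\eta'/2$.

When they agree, $\sum_k\tilde\gamma_k\le\Gamma+1$, and hypothesis 2 gives
$$\prod_k\varphi_k(b_{k-1},X_k)\le e^{1+(1+2L)(\Gamma+1)}\,\Pi_n .$$
By (6) and the value of $\delta$, this is at most $e^H$. ∎

## 5. Proofs for Wang–Landau and SHUS

### Proof of Theorem 1

With $w=e^h/\langle e^h\rangle$, define
$$\psi(b,x)=w_{I(x)}-e^{-\Phi(h)}=\frac{e^{h_{I(x)}}-e^{\langle h\rangle}}{\langle e^h\rangle},\qquad\lambda=\frac{\vartheta}{8\tau d^2}.$$
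Lemma 5, inequality (5) and $e^{\max h}\le d\langle e^h\rangle$ give
$$\int\psi g^2\,dm_b\le\frac{d\operatorname{Var}_{\pi_*}(g)}{\langle e^h\rangle}\le\tau d^2\,\mathcal E_b(g).$$
Also $\psi\ge-1$, and $\psi$ is $2(d+1)$-Lipschitz in $b$. So $1+\lambda\psi$ satisfies both hypotheses of Proposition 8.

For each window $(j,k]$, apply the proposition with $\varphi_l=1+\lambda\psi$ inside the window and $\varphi_l=1$ outside. Write $\psi_l=\psi(b_{l-1},X_l)$ and $\Phi_l=\Phi(h_l)$. By a union bound, with probability at least $1-\eta$,
$$\sum_{j<l\le k}\log(1+\lambda\psi_l)\le H\qquad\text{for all }j<k\le n .$$

The number $e^{-\Phi(h)}$ is the geometric mean of $w$, so it lies between $\min w$ and $\max w$. Since $\max w\le d$, inequality (4) gives $\psi^2\le8d^2(1-e^{-\Phi(h)})$. Using $\log(1+x)\ge x-x^2$ for $x\ge-\frac12$, we get
$$\sum_{j<l\le k}z_l\le H/\lambda,\qquad\text{where } z_l=\psi_l-\vartheta\big(1-e^{-\Phi_{l-1}}\big). \tag{7}$$

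Next, evaluate $w$ at $h_{l-1}$ and apply Hoeffding's lemma to a Bernoulli variable of mean $w_{I(X_l)}/d$:
$$\begin{aligned}\Phi_l-\Phi_{l-1}&=\log\Big(1+(e^{\gamma_l}-1)\frac{w_{I(X_l)}}d\Big)-\frac{\gamma_l}d\\&\le\frac{\gamma_l}d\Big[z_l-(1-\vartheta)\big(1-e^{-\Phi_{l-1}}\big)\Big]+\frac{\gamma_l^2}8 .\end{aligned}$$
The steps are nonincreasing, so Abel summation and (7) give $\sum_{j<l\le k}\gamma_lz_l\le\gamma_{j+1}H/\lambda$. Hence, on every window,
$$\Phi_k-\Phi_j\le\gamma_{j+1}\Big(\frac{8\tau dH}{\vartheta}+\frac\Gamma8\Big)-(1-\vartheta)\sum_{j<l\le k}\frac{\gamma_l}d\big(1-e^{-\Phi_{l-1}}\big).$$
Apply Lemma 7 from time $j$ onwards, with $s_l=(1-\vartheta)\Gamma_l/d$ and $E'=\gamma_{j+1}$. Since $H\ge\Gamma+1$, the theorem follows. ∎

### Proof of Corollary 2

**(a)** Take $\vartheta=\frac12$ and
$$\gamma=\frac{c_0\,\varepsilon^2}{\tau d^3\Lambda},\qquad n=\Big\lceil\frac{2d}{\gamma}\Big(\Delta+\log\frac{64d}{\varepsilon^2}\Big)\Big\rceil .$$
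Since $\Phi_0\le\Delta$, the first term in Theorem 1, with $j=0$ and $k=n$, is at most $\varepsilon^2/(64d)$. We have $H\le Cd\Lambda\log(e/c_0)$, so the second term obeys the same bound if $c_0$ is a small universal constant. Lemma 6 concludes.

**(b)** Both algorithms satisfy, surely,
$$d^{-C}k^{-\alpha}\le\gamma_k\le d^{C}k^{-\alpha}, \tag{8}$$
where $C$ denotes constants depending only on $\alpha$ and $c$.

To check this for SHUS$^\alpha$, note that $\Gamma_k/d\le\log S(b_k)\le\Gamma_k$. So $\gamma_{k+1}$ is within a factor $d^C$ of $(1+\Gamma_k)^{-p}$. The increments of $(1+\Gamma_k)^{p+1}$ therefore lie in $[d^{-C},d^C]$, and (8) follows from $p/(p+1)=\alpha$.

Choose $j=\lfloor n/d^{C'}\rfloor$, with $C'$ so large that $\Gamma_j\le\Gamma_n/(8d)$. We always have $\Phi_j\le\Phi_0+\Gamma_j$. Theorem 1 with $\vartheta=\frac12$ gives
$$\Phi_n\le\exp\big(\Delta-d^{-C}n^{1-\alpha}\big)+d^C\tau\,n^{-\alpha}\big(n^{1-\alpha}+\Lambda\big).$$
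Since $\frac12<\alpha<1$, this is below $\varepsilon^2/(32d)$ for all $n$ beyond a polynomial threshold.

**(c)** We have $\Phi_0=\mathcal V/d+O(1)$, so (1) gives $\Gamma_T\ge\mathcal V-O(1)$.

For the upper bound, fix $\vartheta<\frac15$ and take $\eta=1/\beta$. By (8), there are deterministic times $j<n$, both of order $\beta^{1/(1-\alpha)}$, with $\Gamma_j\le\vartheta\mathcal V/d$ and $\Gamma_n\ge2\mathcal V$. Then $H=O(\beta)$. The last term in Theorem 1 is $O(\tau\beta^{1-\alpha/(1-\alpha)})=o(1)$.

Let $k$ be the first time with $\Gamma_k\ge(1+5\vartheta)\mathcal V$. The exponent in Theorem 1 is at most
$$\big[1+\vartheta-(1-\vartheta)(1+4\vartheta)\big]\mathcal V/d+O(1)\longrightarrow-\infty .$$
So $T\le k$ with probability tending to one. As $\vartheta$ is arbitrary, $\Gamma_T/\mathcal V\to1$. The statements about $T$ follow from (8) and, for Wang–Landau, from $\Gamma_k\sim ck^{1-\alpha}/(1-\alpha)$. ∎

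### Proof of Theorem 3

Write $S_k=S(b_k)$. With $i=I(X_k)$,
$$S_k-S_{k-1}=\frac{c\,e^{b_{k-1}(i)}}{dS_{k-1}}\le1. \tag{9}$$
Thus $S_n\le1+n$, and Jensen's inequality gives $\Gamma_n\le d\log S_n\le d\log(1+n)$. If $\operatorname{osc}h_n\le1$, then $dS_n\ge e^{\max b_n}\ge e^{\Delta-1}$. This proves (a).

For (b), take $\lambda=\pi_*(\mathsf A)/(3\tau)$ and
$$\varphi(b,x)=\mathbf 1_{x\notin\mathsf A}\big(1+\lambda e^{h_{I(x)}-\max h}\big).$$
Let $\bar g=\int g\,d\pi_*$. Integrating $\bar g^2\le2g^2+2(g-\bar g)^2$ over $\mathsf A$ gives
$$\pi_*(\mathsf A)\int g^2d\pi_*\le2\int_{\mathsf A}g^2d\pi_*+3\operatorname{Var}_{\pi_*}(g).$$
With (5), this yields
$$\int(\varphi-1)g^2\,dm_b\le e^{-\max h}\Big(\lambda\int g^2d\pi_*-\int_{\mathsf A}g^2d\pi_*\Big)\le\mathcal E_b(g).$$
Hypothesis 2 is immediate, so Proposition 8 applies.

Put $R=\tau H/\pi_*(\mathsf A)$, $M_k=e^{\max h_k}$ and $x_k=e^{h_{k-1}(I(X_k))}/M_{k-1}\le1$. Outside an event of probability $\eta$, either $\mathsf A$ is visited by time $n$, or $\sum_{k\le n}x_k\le6R$. Suppose the latter.

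We have both $M_k\le dS_k/\theta_{\min}$ and $M_k\le M_{k-1}(1+x_k/S_{k-1})$. Use the first bound until $S_k$ first reaches $R$, and the second afterwards. This gives $M_k\le2e^6dR/\theta_{\min}$ for all $k\le n$.

By (9), $S_k^2-S_{k-1}^2\le3x_kM_{k-1}/d$. Summing gives $S_n\le CR\,\theta_{\min}^{-1/2}$. On the other hand, $cn/(2S_n)\le\Gamma_n\le d\log(1+n)$. Together these contradict the assumed lower bound on $n$.

For optimality, take two states with a uniform proposal, and start in the heavier state $1$. Before the first jump, the jump probability at step $k$ is at most $2k\theta_2/\theta_1$. Reaching state $2$ therefore takes at least order $\theta_{\min}^{-1/2}$ steps. ∎

## 6. Proof of Theorem 4

A Gaussian hill also raises the bias at points that the process is not visiting. To use the preceding argument, we must show that the bias stays smooth at the scale $\sigma$ of a hill.

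In this section, $C$ and $c$ are positive constants depending only on $m$, and not on $\kappa$. The symbol $\rho$ denotes any quantity of the form $\sigma^{-C}\gamma^{1/4}$. Since $2\le N\le1/\sigma$, it absorbs factors $N^C$ and $\sigma^{-C}$. We choose $\kappa$ last, making $\sigma$ and every $\rho$ smaller than any required power of $1/N$.

We repeatedly use one crude bound: the convolution of $K$ with a measure of mass at most $4N$ has $C^{2r}$ norm at most $\sigma^{-C}$.

### 6.1 Reduction to a deterministic recursion

Put $T=\gamma^{-1/2}$, $t_j=jT$, $\epsilon=(1+a)\gamma T$ and $J=\lceil N/(\gamma T)\rceil$. Then $\epsilon\le\rho$ and $\epsilon J\le4N$.

Given the past at time $t_j$, freeze the bias at $V=V_{t_j}$. Let $\mu_t$ be the law at time $t$ of the frozen diffusion started from $X_{t_j}$, and let $\pi_V\propto e^{-U-V\circ\xi}$. We identify measures with their densities. Define
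$$\nu_j=e^{-aV\circ\xi}\,\frac1T\int_1^T\mu_t\,dt .$$
This measure has a smooth positive density and mass $|\nu_j|\le1$. Let $u_j$ be the density of its image under $\xi$, and set
$$W_0=0,\qquad W_{j+1}=W_j+\epsilon\,K*u_j. \tag{10}$$

**Lemma 9.** With probability at least $1-1/N$, for all $j<J$ and $t\in[t_j,t_{j+1}]$,
$$\|(1+a)V_t-W_j\|_{C^1}\le\rho, \tag{11}$$
$$\int|\nabla\ell_j|^2\,d\nu_j\le\rho^2,\qquad\text{where }\ \ell_j=\log\nu_j+U+W_j\circ\xi. \tag{12}$$

*Proof.* During a block, the true and frozen drifts differ by at most $\sigma^{-C}\gamma T$. By Girsanov's theorem and Pinsker's inequality, the conditional path laws differ in total variation by at most $\sigma^{-C}\gamma T^{3/2}=\rho$.

The increment of $(1+a)V$ over block $j$ is
$$\frac\epsilon T\int_{t_j}^{t_{j+1}}e^{-aV_t(Z_t)}K(\cdot-Z_t)\,dt .$$
Its norm in the Sobolev space $H^r(\mathbb T^m)$ is at most $\epsilon\sigma^{-C}$. Its conditional mean is $\epsilon K*u_j$, up to an error of norm $\epsilon\rho$. Indeed, each of the following changes costs at most that much: replacing $V_t$ by $V_{t_j}$, passing to the frozen law, and dropping the first unit of time.

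By Doob's inequality in $H^r$, the martingale formed by the centered increments has expected squared maximum at most $J\epsilon^2\sigma^{-C}\le\rho^2$. Markov's inequality and the embedding $H^r\subset C^1$ give (11).

For (12), we use the fact that time-averaged laws have small Fisher information regardless of mixing [15, 16]. The frozen drift is bounded by $\sigma^{-C}$, and the driftless diffusion has density at most $2^D$ at time $1$. Girsanov's theorem bounds the entropy of $\mu_1$ relative to Lebesgue measure by $\sigma^{-C}$. Since $\operatorname{osc}(U+V\circ\xi)\le\sigma^{-C}$, entropy dissipation gives
$$\int_1^T\!\!\int\Big|\nabla\log\frac{\mu_t}{\pi_V}\Big|^2d\mu_t\,dt\le\mathrm{KL}(\mu_1\,|\,\pi_V)\le\sigma^{-C}.$$
By convexity of Fisher information and $e^{-aV}\le1$,
$$\int\big|\nabla\big(\log\nu_j+U+(1+a)V\circ\xi\big)\big|^2d\nu_j\le\sigma^{-C}/T .$$
Together with (11), this gives (12). ∎

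The rest of the proof is deterministic and takes place on this event. We drop the index $j$ when it is fixed. For smooth $\phi$ on $\mathbb T^D$, integration by parts gives
$$\int Y_i\phi\,d\nu=\int\phi\,\big(f_i+(\partial_iW)\circ\xi\big)\,d\nu-\int\phi\,Y_i\ell\,d\nu. \tag{13}$$
By (12), the last integral is at most $\rho\|\phi\|_\infty$ in absolute value.

### 6.2 Regularity of the bias, uniformly in the hill width

**Lemma 10.** For all $j\le J$, $\ \max_i\|\partial_iW_j\|_\infty\le A+1$.

*Proof.* We argue by induction. Assume the bound for all indices up to some $j<J$. Steps 1 and 2 concern those indices.

*Step 1: the marginal density is essentially bounded.* Apply (13) to functions of $\xi$. This gives $|\partial_iu|\le3Au+e_1$, where $e_1\ge0$ is the density of the image of $A|\nabla\ell|\,\nu$ under $\xi$. By (12), $\|e_1\|_1\le\rho$.

For $y\in[0,1/A]^m$, Grönwall's inequality along a segment gives
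$$u(z)\le e^{3m}\Big(u(z+y)+m\int_0^1e_1(z+ty)\,dt\Big).$$
Averaging over $y$, we get
$$u\le CA^m+e_2,\qquad\|e_2\|_1\le\rho. \tag{14}$$

*Step 2: a polynomial bound on the Hessian.* The Fourier coefficients of $K$ lie in $(0,1]$. Set $Q_0=0$ and, for $1\le k\le r$,
$$Q_k(W)=\sum_{n\in\mathbb Z^m}|2\pi n|^{2k}\,\frac{|\hat W(n)|^2}{\hat K(n)}\ \ge\ c\,\|\nabla W\|_{H^{k-1}}^2 .$$
The form $Q_1$ underlies the Gaussian invariant measure of the adiabatic model [6, 7].

Since $Q_k(K*u)\le\sigma^{-C}$, expanding the square gives
$$Q_k(W+\epsilon K*u)-Q_k(W)\le2\epsilon\sum_{\mathbf i\in\{1,\dots,m\}^k}(-1)^k\int(\partial_{\mathbf i}\partial_{\mathbf i}W)\circ\xi\,d\nu+\epsilon\rho. \tag{15}$$

Introduce the operators $\mathcal D_i=Y_i-f_i-(\partial_iW)\circ\xi$. Applying (13) $k$ times gives
$$(-1)^k\int(\partial_{\mathbf i}\partial_{\mathbf i}W)\circ\xi\,d\nu=\int(\partial_{\mathbf i}W)\circ\xi\ \cdot\ \mathcal D_{i_k}\cdots\mathcal D_{i_1}1\ d\nu+O(\rho).$$
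Write $\mathcal D_{i_k}\cdots\mathcal D_{i_1}1=-(\partial_{\mathbf i}W)\circ\xi+R_{\mathbf i}$. Since $x(R-x)\le R^2/4$, the last integral is at most $\frac14\int R_{\mathbf i}^2\,d\nu$.

By the Leibniz rule, $R_{\mathbf i}$ is a sum of at most $C$ terms. Each is a coefficient bounded by $A^k$, times either $1$ or a product
$$\prod_{l=1}^{p}(\partial^{\alpha_l}W)\circ\xi,\qquad p\le k,\quad|\alpha_l|\ge1,\quad\sum_l(|\alpha_l|-1)\le k-2 .$$
The last inequality holds because $\sum_l|\alpha_l|\le k$, and the only term with a single derivative of order $k$ has been removed.

We use the Gagliardo–Nirenberg–Moser inequality [17, Ch. 13, §3]: for $\mathbf v=(v_1,\dots,v_p)$ and $\sum_l|\beta_l|\le s$,
$$\Big\|\prod_{l}\partial^{\beta_l}v_l\Big\|_2\le C\,\|\mathbf v\|_\infty^{p-1}\|\mathbf v\|_{H^s}.$$
Apply it to components of $\nabla W$, which are bounded by the induction hypothesis. Use (14), and the crude bound for the contribution of $e_2$. We obtain
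$$\int R_{\mathbf i}^2\,d\nu\le N^C\big(1+Q_{k-1}(W)\big).$$
Summing (15) over the blocks gives
$$\max_{l\le j}Q_k(W_l)\le N^C\Big(1+\max_{l\le j}Q_{k-1}(W_l)\Big).$$
By induction on $k$, $Q_r(W_l)\le N^C$ for all $l\le j$. Since $r>2+m/2$, Sobolev embedding gives
$$\|\nabla^2W_l\|_\infty\le N^{C}\le\sigma^{-1/2}\qquad(l\le j), \tag{16}$$
once $\kappa$ is large. The constants do not depend on $j$.

*Step 3: a maximum principle for the gradient.* Fix $z$ and $i$. Applying (13) to $\phi=K(z-\xi)$ gives
$$\partial_i(K*u_l)(z)=-\int K(z-\xi)\,\big(f_i+(\partial_iW_l)\circ\xi\big)\,d\nu_l+O(\rho).$$
Suppose that $l\le j$ and $\partial_iW_l(z)\ge A+\frac12$. By (16), the bracket is nonnegative wherever $|\xi-z|\le\sqrt\sigma/2$. Elsewhere it is at least $-3A$, and there $K(z-\xi)\le C\sigma^{-m}e^{-1/(16\sigma)}$. For large $\kappa$, therefore,
$$\partial_i(K*u_l)(z)\le\frac1{16N}.$$
Any single update changes $\partial_iW(z)$ by at most $\epsilon\|\nabla K\|_\infty\le\frac14$. Starting from the last index $l\le j$ with $\partial_iW_l(z)<A+\frac12$, we get
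$$\partial_iW_{j+1}(z)\le A+\frac12+\frac14+\frac{\epsilon J}{16N}\le A+1 .$$
The lower bound is symmetric. This closes the induction. ∎

With (11), Lemma 10 proves the gradient bound in Theorem 4.

### 6.3 Filling the landscape

Let $h=h_j=W_j+F$, so that $|\partial_ih|\le3A$. Since $A\sigma\le1$, it follows that
$$e^{\max h}\le CA^m\langle e^h\rangle,\qquad K*e^h\le(1+CA\sigma)\,e^h. \tag{17}$$

Write $\nu=g^2e^{-h\circ\xi}\pi_*$. Then $g^2$ is a constant multiple of $e^{\ell}$. By (3) and (12),
$$\operatorname{Var}_{\pi_*}(g)\le\tau e^{\max h}\int|\nabla g|^2e^{-h\circ\xi}\,d\pi_*\le\tau e^{\max h}\rho^2 .$$

Partition $\mathbb T^m$ into $d=\lceil1/\sigma\rceil^m$ equal cubes. Their preimages under $\xi$ have equal $\pi_*$-mass. Apply Lemma 5 to the cube averages of $h$, which differ from $h$ by at most $3mA\sigma$. With (17), this gives
$$\langle e^hu\rangle=\int g^2\,d\pi_*\le e^{\langle h\rangle+3mA\sigma}|\nu|+\rho\,\langle e^h\rangle .$$
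By (17) and the symmetry of $K$,
$$\frac{\langle e^h\,(K*u)\rangle}{\langle e^h\rangle}\le e^{-\Phi(h)}|\nu|+CA\sigma+\rho .$$

Apply Hoeffding's lemma to $\epsilon K*u$ under the probability density $e^h/\langle e^h\rangle$. The quadratic error is at most $\epsilon^2\|K\|_\infty^2\le\epsilon\rho$. Hence
$$\Phi(h_{j+1})-\Phi(h_j)\le-\epsilon|\nu_j|\big(1-e^{-\Phi(h_j)}\big)+\epsilon\,(CA\sigma+\rho).$$
Since $\epsilon|\nu_j|=\langle W_{j+1}\rangle-\langle W_j\rangle$, Lemma 7 gives
$$\Phi(h_j)\le\log\big(1+e^{\Phi(F)-\langle W_j\rangle}\big)+CN^2\sigma+\rho. \tag{18}$$

Now let $t\in[t_j,t_{j+1}]$ satisfy $s_t\ge\Phi(F)+\kappa\log N$. By (11) and (18),
$$\Phi(h_j)\le CN^{2-\kappa}+\rho. \tag{19}$$

Suppose that $\operatorname{osc}h_j\ge1/(2N)$. On cubes of side $c/N^2$ around a maximum point and a minimum point, $h_j$ varies by at most $1/(8N)$. With $w=e^{h_j}/\langle e^{h_j}\rangle$, the values of $\sqrt w$ on the two cubes then differ by at least $c/N$, because $\max w\ge1$. Lemma 6 gives $\Phi(h_j)\ge cN^{-2m-2}$, which contradicts (19) for large $\kappa$.

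Thus $\operatorname{osc}h_j<1/(2N)$, and (11) gives $\operatorname{osc}((1+a)V_t+F)\le1/N$. ∎
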